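# A short proof of Hinman's face-number inequality for shellable CW balls and spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinman bounded the face numbers of a shellable, strongly regular CW sphere or ball from below in terms of its number of facets. We give a short proof of his theorem, including the boundary term and the equality cases. The main step is an induction that follows Pascal's rule. Apart from basic facts about regular CW complexes, the only result quoted is Euler's relation.

## 1. Introduction

Write $f_k$ for the number of $k$-dimensional faces, and put
$$m(d,c)=\binom{\lceil (d+1)/2\rceil}{c}+\binom{\lfloor (d+1)/2\rfloor}{c}.$$

**Theorem** (Hinman [3, Theorem 3.4]). *Let $X$ be a shellable, strongly regular CW sphere or ball of dimension $d\ge1$, and let $0\le k\le d$. Then*
$$f_k(X)\ \ge\ \tfrac12\,m(d,d-k)\,f_d(X)+\tfrac12 f_k(\partial X).$$
*Equality holds precisely when $k=d$, or when $k=d-1$ and $X$ is simplicial.*

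Hinman states this for $k\ge\lfloor (d-1)/2\rfloor$. For smaller $k$ the coefficient $m(d,d-k)$ is zero.

**Previous work.** Hinman [2] first proved the inequality for boundaries of polytopes, using solid angles. This answered Bárány's question of whether every face number of a polytope is at least the smaller of its numbers of vertices and facets. He showed in [4] that the coefficient is best possible.

The only proof of the full theorem that I know is the one in [3]. It splits the boundary of each facet into two subcomplexes and then takes three steps.

1. It locates the interiors of the subcomplexes, using Björner's theorem on PL balls in shellings [1, Proposition 4.3] and a Mayer–Vietoris argument.
2. It finds, by induction, one face in each interior so that the two dimensions have a small sum.
3. It counts the faces above these two faces.

The last two steps and the equality case rely on three propositions of Xue on diamond lattices [9, Propositions 3.1–3.3].

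**What is new.** We keep Hinman's double count, in which a face is charged to the first and to the last facet containing it. For simplicial polytopes this idea goes back to McMullen [6]. We simplify the two arguments that support it.

- The topological step is replaced by a one-line recursion for an alternating sum (Lemma 1). We never form the subcomplexes or need to know that they are balls.
- The search for two special faces and the count of the faces above them are replaced by the single recursion (3). It passes to the same codimension-one face as [3, Lemma 3.2], but lifts all of its faces at once. This gives the binomial coefficients directly, and it also gives the bound needed for the equality cases.

No result of [1]–[4] or [9] is assumed.

## 2. Conventions

Complexes are finite regular CW complexes. The *faces* are the closed cells together with $\varnothing$, which has dimension $-1$. They form a poset graded by dimension. A complex is *strongly regular* if any two faces intersect in a face. It is *simplicial* if every cell has the face poset of a simplex.

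The *sides* of a face $F$ are its faces of codimension one. The proper faces of $F\ne\varnothing$ form a sphere $\partial F$, where $\{\varnothing\}$ counts as the $(-1)$-sphere.

Let $X$ be a $d$-sphere or $d$-ball. Its $d$-faces are its *facets*, and every face lies in a facet. The boundary $\partial X$ consists of the $(d-1)$-faces that lie in only one facet, together with all their faces. For a sphere, $\partial X$ contains nothing, not even $\varnothing$.

We use **Euler's relation** in its standard local form [8, Proposition 3.8.9]: for every face $G$ of $X$,
$$\sum_{H\supseteq G}(-1)^{d-\dim H}=\begin{cases}1&\text{if }G\notin\partial X,\\0&\text{if }G\in\partial X.\end{cases}\tag{E}$$
Applied to the sphere $\partial F$, it includes the *diamond property*: if $G\subset F$ and $\dim F=\dim G+2$, then exactly two faces lie strictly between $G$ and $F$.

**Colours.** Suppose each side of $F$ is coloured red or blue. A face $G\subseteq F$ is *red in $F$* if all sides of $F$ containing $G$ are red, and *blue in $F$* if all of them are blue. Thus $F$ itself is both red and blue, and other faces may be neither. Let $r_c(F)$ and $b_c(F)$ be the numbers of red and of blue faces of codimension $c$ in $F$.

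**Shellings.** Given an order on the facets of $X$, colour a side of a facet $F$ red if it lies in an earlier facet, and blue otherwise. The order is a *shelling* if every facet $F\neq\varnothing$ satisfies two conditions.

- **(S1)** Every face of $F$ that lies in an earlier facet lies in a red side of $F$.
- **(S2)** The sphere $\partial F$ has a shelling in which the red sides come first.

This restates the definition used in [1, 3]. We always order the sides of $F$ as in (S2). Since they are the facets of the shelled sphere $\partial F$, each of them has its own sides coloured by the same rule.

## 3. The proof

**Lemma 1.** *Let $G$ be a face of a shelled $d$-sphere or $d$-ball $X$.*

*(a) $G$ is blue in exactly one facet, the first that contains it.*

*(b) If $G\notin\partial X$, then $G$ is red in exactly one facet, the last that contains it. If $G\in\partial X$, then $G$ is red in no facet.*

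*Proof.* Part (a) restates (S1). For a facet $F\supseteq G$, put
$$e(F)=\sum_{H\supseteq G,\ H\text{ blue in }F}(-1)^{\dim F-\dim H}.$$
We claim that
$$e(F)=1\ \text{ if $G$ is red in $F$,}\qquad e(F)=0\ \text{ otherwise.}\tag{1}$$
The claim implies (b). Indeed, by (a), $\sum_F e(F)$ is the left side of (E), and a face outside $\partial X$ is clearly red in the last facet containing it.

We prove (1), and with it (b), by induction on $d$. The case $G=F$ is trivial and covers $d=-1$, so let $G\ne F$. A proper face of $F$ is blue in $F$ exactly when the first side containing it is blue. Hence (a), applied to $\partial F$, gives
$$e(F)=1-\sum_{R\supseteq G,\ R\text{ a blue side of }F}e(R).\tag{2}$$
By induction, $e(R)$ is $1$ for the last side containing $G$ and $0$ for the others. So $e(F)$ is $1$ if that side is red and $0$ otherwise. That side is red exactly when $G$ is red in $F$. ∎

From now on complexes are strongly regular. The next lemma is a familiar property of diamond lattices; compare [9, Proposition 3.1].

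**Lemma 2.** *Let $R$ be a side of $F$. For every face $G\subseteq R$ there is a face $G^+\subseteq F$ with $\dim G^+=\dim G+1$ and $G^+\cap R=G$.*

*Proof.* Put $R^+=F$ and work downwards. Given $G\ne R$, choose a face $H\subseteq R$ that has $G$ as a side. Let $G^+$ be the face other than $H$ strictly between $G$ and $H^+$. Then $G^+\not\subseteq R$, because $H^+\cap R=H$. So $G^+\cap R$ is a proper face of $G^+$ containing $G$, and therefore equals $G$. ∎

**Lemma 3.** *Let the sides of a face $F$ be coloured so that, if $F\ne\varnothing$, the red sides come first in some shelling of $\partial F$. Then there are integers $p,q\ge0$ with $p+q=\dim F+1$ such that*
$$r_c(F)\ge\binom pc\quad\text{and}\quad b_c(F)\ge\binom qc\qquad\text{for all }c\ge0.$$

*Proof.* We use induction on $\dim F$. For $F=\varnothing$ take $p=q=0$. Otherwise we may assume that some side is red, since if all are blue we can swap the colours.

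Let $R$ be the last red side, and let $G\subseteq R$ be a face. Lemma 1, applied to $\partial F$, shows the following.

- If $G$ is red in $R$, then no side after $R$ contains $G$. So both $G$ and $G^+$ are red in $F$.
- If $G$ is blue in $R$, then no side before $R$ contains $G$. Since $G^+\not\subseteq R$, every side containing $G^+$ comes after $R$. So $G^+$ is blue in $F$.

The map $G\mapsto G^+$ is injective, because $G^+\cap R=G$, and none of its values lies in $R$. If $G$ has codimension $c$ in $R$, then $G^+$ and $G$ have codimensions $c$ and $c+1$ in $F$. Therefore, with $r_{-1}=0$,
$$r_c(F)\ge r_c(R)+r_{c-1}(R),\qquad b_c(F)\ge b_c(R).\tag{3}$$
By (S2) and induction, some pair $(p,q)$ works for $R$. By (3) and Pascal's rule, $(p+1,q)$ works for $F$. ∎

If all sides are coloured blue, then $r_1(F)=0$, which forces $p=0$. So a $d$-face $F$ with shellable boundary satisfies
$$\#\{\text{faces of codimension $c$ in $F$}\}\ \ge\ \binom{d+1}{c}\qquad\text{for all }c\ge0.\tag{4}$$

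**Proof of the Theorem.** Fix a shelling of $X$ and put $c=d-k$. Let $(p_F,q_F)$ be the pair given by Lemma 3 for the facet $F$, so that $p_F+q_F=d+1$. By Lemmas 1 and 3,
$$2f_k(X)-f_k(\partial X)=\sum_F\bigl(r_c(F)+b_c(F)\bigr)\ge\sum_F\left[\binom{p_F}{c}+\binom{q_F}{c}\right]\ge m(d,c)\,f_d(X).$$
The last step holds term by term by convexity, since the differences $\binom{x+1}{c}-\binom xc=\binom x{c-1}$ are nondecreasing on the integers $x\ge0$.

This proves the inequality. Equality holds exactly when $r_c(F)+b_c(F)=m(d,c)$ for every facet $F$.

*If $c=0$,* both numbers are $2$, so equality holds.

*If $c\ge2$,* take the first facet $F$. All its faces are blue, so (4) gives $b_c(F)\ge\binom{d+1}c$. This exceeds $m(d,c)$: when a $(d+1)$-set is split into two nonempty parts, some $c$-subset meets both. So the inequality is strict.

*If $c=1$,* equality says that every facet has exactly $d+1$ sides. A simplex has this property. Conversely, suppose the facet $F$ has it. A face of codimension at least two in $F$ is the intersection of the two middle faces of a diamond above it. By downward induction, every face of $F$ is therefore an intersection of sides, with $F$ as the empty intersection.

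So $S\mapsto\bigcap S$ maps the $2^{d+1}$ sets of sides onto the faces of $F$. By (4) there are at least $2^{d+1}$ faces, so this map is a bijection. It turns unions into intersections, and hence $\bigcap S\subseteq\bigcap T$ if and only if $S\supseteq T$. Thus $F$ has the face poset of a simplex. ∎

## 4. Two remarks

Neither remark is needed for the proof above.

**A weaker hypothesis.** Strong regularity was used only for pairs of faces lying in a common facet. The theorem therefore holds for every shellable regular CW sphere or ball in which each closed facet is strongly regular. Two facets may, for example, share several sides.

**Euler's relation is only a convenience.** Lemma 1(b) also follows from the diamond property and the fact that each $(d-1)$-face lies in one or two facets. The argument is Newman's confluence argument [7], which Joswig, Kaibel and Körner [5] used in a similar way for simple polytopes.

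Let $\Gamma(G)$ be the directed graph whose nodes are the facets containing $G$, followed by an extra node $\infty$ if $G\in\partial X$. Each $(d-1)$-face containing $G$ is an arrow from its first facet to its second, or to $\infty$ if there is no second. By Lemma 1(a) there is just one source, so every node is reachable from it. The last node is a sink, and Lemma 1(b) says that it is the only sink.

This is clear if $\dim G\ge d-1$. If $\dim G=d-2$, every facet has degree two. Outdegree minus indegree is then $2$ at the source, $-2$ at a facet that is a sink, $0$ at the other facets, and negative at $\infty$. These numbers sum to zero, so there is only one sink.

In general, use induction on $d$. We show, working backwards along the shelling, that only one sink is reachable from each facet $F\supseteq G$. Suppose $F$ is not itself a sink. Its outgoing arrows are its blue sides $R\supseteq G$, and each leads to a single sink $s(R)$.

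If $R$ is not the last side containing $G$, then Lemma 1(b) for $\partial F$ shows that $R$ shares a $(d-2)$-face $H\supseteq G$ with a later side $R'$, which is also blue. Both arrows lead to the unique sink of $\Gamma(H)\subseteq\Gamma(G)$, so $s(R)=s(R')$. Repeating this until the last side is reached shows that all the $s(R)$ agree. Taking $F$ to be the source completes the argument.
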